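\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cRH}{\mathcal{RH}}
\newcommand{\s}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\title[The Prym map of hyperelliptic Klein coverings]{A short proof of the Prym--Torelli theorem for hyperelliptic Klein coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor\'owka and Ortega proved that the Prym map of hyperelliptic $\ZZ_2^2$-coverings is injective, treating the four ramification types one by one. We give a single short proof for all of them. It also shows that every isomorphism between the polarised Prym varieties comes from an isomorphism of the coverings.
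\end{abstract}
\maketitle

\section{Introduction}
The function field of a complex hyperelliptic curve is obtained from $\CC(x)$ by adjoining one square root. For this reason, questions about such curves and their Jacobians can often be turned into questions about finite subsets of $\PP^1$.

A {\it hyperelliptic Klein covering} is a Galois covering $f:\tC\to H$ with group $\ZZ_2^2$, where $\tC$ is hyperelliptic and $H$ has genus $g>0$. The number $b$ of its ramification points on $\tC$ is $0$, $4$, $8$ or $12$. We write $\cRH_{g,b}$ for the moduli space of these coverings, an isomorphism of coverings being an isomorphism of the top curves that descends to the bottom curves.

The Prym variety $P$ of $f$ is the identity component of the kernel of $\Nm_f:J\tC\to JH$. It inherits a polarisation $\Xi$ from $J\tC$, and the Prym map sends $f$ to $(P,\Xi)$. Bor\'owka and Ortega showed that this map is injective, first for $(g,b)=(2,0)$ in \cite{BOklein} and then in the whole range below in \cite[Theorem 1.1]{BO}. We prove their result in the following, slightly sharper, form.

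\begin{thm}\label{main}
Let $g\geq2$ and $b\in\{0,4,8,12\}$, or let $g=1$ and $b\in\{8,12\}$. Every isomorphism between the polarised Prym varieties of two coverings in $\cRH_{g,b}$ is induced by an isomorphism of the coverings. In particular, the Prym map is injective on $\cRH_{g,b}$.
\end{thm}

The Prym variety is the sum of three subvarieties $P_i=\pi_i^*JH_i$, where the $\pi_i:\tC\to H_i$ are quotient maps onto hyperelliptic curves. As in \cite{BO}, we recover the curves $H_i$ and match their Weierstrass points by means of 2-torsion points of $P$. The main obstacle is that $\pi_i^*$ may have a kernel, whose size depends on $b$ and on $i$. In \cite{BO} this leads to four proofs. For $b=0,8$, a computation of isogenies and polarisation types identifies a quotient of $P$ with $JH_1\times JH_2\times JH_3$. For $b=4,12$, all 2-torsion points of the $P_i$ are listed, including those that come from 4-torsion points of $JH_i$, and the lists are intersected. We replace these computations by the formula
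\[
JH_i[2]=(\pi_i^*)^{-1}(P_j\cup P_k),\qquad \{i,j,k\}=\{1,2,3\}.
\]
It holds for every $b$, it is proved by taking the norm of one rational function, and it gives the period lattice of $JH_i$ directly. We never need to know the kernel of $\pi_i^*$, the type of $\Xi$, or the classification of hyperelliptic double coverings.

Besides the outline just described, we borrow the way of recognising the Galois group on $P$. This idea is taken from Naranjo, Ortega and Spelta \cite[Proposition 3.1]{NOS}, and it was applied to Klein coverings in \cite[Proposition 5.9]{BO}. The same methods have recently been used for all \'etale Klein coverings of hyperelliptic curves of genus 3 in \cite{BOthree}. Saikia \cite{Sa} applies them to certain double coverings, matching branch points through the intersection of two embedded Jacobians. No result of these papers is needed in our proof.

Section 2 lists the classical facts on which we rely. In Section 3 we describe a covering by square roots and establish the formula above. Theorem \ref{main} is deduced in Section 4, and Section 5 comments on the case $g=1$.

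\section{Preliminaries}
Curves are smooth, projective and connected over $\CC$. As in \cite{BO}, a curve of genus 1 with a given double covering of $\PP^1$ also counts as hyperelliptic, and the four ramification points are called its Weierstrass points. For a hyperelliptic curve $X$, the hyperelliptic involution acts on $JX$ as $-1$, and $JX[2]$ is generated by the differences of Weierstrass points \cite[Chapter IIIa, \S2]{Mu}. In genus at least 2 this involution is unique, so it is central in the automorphism group of $X$.

\begin{prop}[Torelli]\label{torelli}
Let $X,X'$ be hyperelliptic curves and let $\ph:JX\to JX'$ be a polarised isomorphism. Then $\ph=\psi_*$ for an isomorphism $\psi:X\to X'$ that lies over an isomorphism of the projective lines. In genus $1$, we may require $\psi$ to send a given Weierstrass point of $X$ to a given Weierstrass point of $X'$.
\end{prop}
\begin{proof}
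In genus at least 2, the Torelli theorem \cite[Theorem 12.1]{Mi} gives $\ph=\pm\psi_*$, and the hyperelliptic involution absorbs the sign. In genus 1, take the two given points as origins and put $\psi=\ph$.
\end{proof}

We write $\Theta_X$ for the principal polarisation of $JX$, and $K(\Xi)$ for the kernel of the isogeny defined by a polarisation $\Xi$. The next statement is standard, see \cite[\S\S12.1, 12.3]{BL}.

\begin{prop}\label{standard}
Let $f:X\to Y$ be a Galois covering with group $\Gamma$ and Prym variety $(P,\Xi)$.
\begin{enumerate}
\item The map $f^*:JY\to JX$ has finite kernel, it pulls $\Theta_X$ back to $|\Gamma|\,\Theta_Y$, and $f^*\circ\Nm_f=\sum_{\gamma\in\Gamma}\gamma$.
\item We have $JX=f^*JY+P$ and $f^*JY\cap P=K(\Xi)$. The tangent spaces of $f^*JY$ and $P$ are orthogonal for the Hermitian form of $\Theta_X$.
\end{enumerate}
\end{prop}

\section{Hyperelliptic Klein coverings}\label{sec:klein}
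Fix a covering $f:\tC\to H$ in $\cRH_{g,b}$, with $(g,b)$ as in Theorem \ref{main}. Let $V=\{1,\s_1,\s_2,\s_3\}$ be its Galois group and let $\iota$ be the hyperelliptic involution of $\tC$. From now on $\{i,j,k\}=\{1,2,3\}$.

\subsection{From the top curve}\label{top}
Since $g>0$, we have $\iota\notin V$. Hence $G=V\times\langle\iota\rangle\simeq\ZZ_2^3$ acts on $\tC$, and $V$ acts faithfully on $L=\tC/\iota\simeq\PP^1$. Let $p:\tC\to\tC/G=L/V\simeq\PP^1$ be the quotient map. Stabilisers of points are cyclic, so the two fixed points of $\s_i$ on $L$ are exchanged by $\s_j$ and form the fibre over a point $t_i\in\PP^1$. Thus $L\to\PP^1$ is branched at the three-element set $T=\{t_1,t_2,t_3\}$, and $L/\s_i\to\PP^1$ is branched at $t_j$ and $t_k$. Let $B$ be the branch set of the double covering $H\to\PP^1$.

Choose a coordinate $x$ on $\PP^1$ with $\infty\notin B\cup T$. Then $\CC(H)=\CC(x,y)$ and $\CC(L/\s_i)=\CC(x,u_i)$, where
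\[
y^2=\prod_{s\in B}(x-s),\qquad u_i^2=(x-t_j)(x-t_k).
\]
Among the functions $y,u_1,u_2,u_3$, the involution $\iota$ changes the sign of $y$ only, and $\s_i$ changes the signs of $u_j$ and $u_k$ only. Put $y_i=yu_i$ and let $H_i$ be the curve with function field $\CC(x,y_i)$. The covering $\pi_i:\tC\to H_i$ has Galois group
\[
V_i=\{1,\s_i,\iota\s_j,\iota\s_k\},
\]
and $\s_j,\s_k$ act on $H_i$ by $y_i\mapsto-y_i$. The branch set of $H_i\to\PP^1$ is the symmetric difference $B_i=B\sd\{t_j,t_k\}$. In the diagram below, the lower arrows are labelled by their branch sets.
\[
\xymatrix@R=.7cm@C=1.1cm{
& \tC \ar[dl]_{2:1} \ar[d]^{f} \ar[dr]^{\pi_i} & \\
L \ar[dr]_{T} & H \ar[d]^{B} & H_i \ar[dl]^{B_i}\\
& \PP^1 &
}
\]
The group $G$ acts on $u_1,u_2,u_3,y,y_1,y_2,y_3$ through its seven non-trivial characters, so these functions give all the quadratic extensions of $\CC(x)$ inside $\CC(\tC)$. The characters of $y_1,y_2,y_3$ are independent and their product is the character of $y$. Therefore
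\begin{equation}\label{fields}
\CC(\tC)=\CC(H_1)\otimes_{\CC(x)}\CC(H_2)\otimes_{\CC(x)}\CC(H_3),\qquad \CC(H)=\CC(x,y_1y_2y_3).
\end{equation}

The map $p$ is branched exactly at $B\cup T$, and its ramification indices there equal 2 because stabilisers are cyclic. So for $s\in B\cup T$ we can write $p^*(s)=2E_s$, with $E_s$ reduced of degree 4, and $f$ is ramified exactly over $T\setminus B$. In particular $b=4|T\setminus B|$. Put $W=B\setminus T$. By the assumption on $(g,b)$,
\[
n:=|W|=2g-1+b/4\geq3 .
\]
Moreover,
\begin{equation}\label{branch}
W\subset B_i\subset W\cup T,\qquad B_j\sd B_k=\{t_j,t_k\}.
\end{equation}
The first inclusion shows that each $H_i$ has positive genus.

\subsection{Decomposition of the Prym variety}
Let $(P,\Xi)$ be the Prym variety of $f$. Put $P_i=\pi_i^*JH_i$ and $\nu_i=1+\s_i-\s_j-\s_k$.

\begin{lem}\label{decomposition}
We have $P_i=\nu_i(P)$ and $P=P_1+P_2+P_3$. The action of $V$ on $P$ is faithful.
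\end{lem}
\begin{proof}
Let $\nu_0=1+\s_1+\s_2+\s_3$. As $\iota$ acts as $-1$, Proposition \ref{standard}(1) gives $P_i=\nu_i(J\tC)$ and $P=(\ker\nu_0)^0$. The first two claims now follow from the identities $\nu_0\nu_i=0$, $\nu_i^2=4\nu_i$ and $\nu_0+\nu_1+\nu_2+\nu_3=4$. For the last one, note that $\s_j$ acts as $-1$ on $P_i\neq0$.
\end{proof}

\subsection{2-torsion points}
For $s\in W\cup T$ let $e_s=[E_s-E_{t_1}]\in J\tC[2]$. If $\bar r,\bar s$ are the Weierstrass points of $H_i$ over $r,s\in B_i$, then
\begin{equation}\label{pullback}
\pi_i^*[\bar r-\bar s]=[E_r-E_s]=e_r-e_s .
\end{equation}

\begin{lem}\label{relations}
We have $e_t=0$ for $t\in T$, and $\sum_{w\in S}e_w\neq0$ for every non-empty proper subset $S$ of $W$. In particular, the points $e_w$, $w\in W$, are non-zero and pairwise distinct.
\end{lem}
\begin{proof}
The divisor of $u_k/(x-t_j)$ is $E_{t_i}-E_{t_j}$, which gives the first claim. Suppose that $S\neq\emptyset$ and $\sum_{w\in S}e_w=0$. Then $\prod_{w\in S}\frac{x-w}{x-t_1}$ has a square root in $\CC(\tC)$. It generates a quadratic extension of $\CC(x)$ whose branch set meets $W$ exactly in $S$. Each of the seven possible branch sets $\{t_j,t_k\}$, $B$, $B_i$ either misses $W$ or contains it, so $S=W$. The last claim follows because $n\geq3$.
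\end{proof}

The following proposition is the key step.

\begin{prop}\label{key}
We have $JH_i[2]=(\pi_i^*)^{-1}(P_j\cup P_k)$. Moreover, all the points $e_s$ lie in $P$.
\end{prop}
\begin{proof}
By \eqref{branch}, one of $B_j,B_k$ meets $T$, say $B_j$. Then \eqref{pullback} and Lemma \ref{relations} show that $P_j$ contains every $e_s$. By \eqref{pullback} again, it contains $\pi_i^*(JH_i[2])$.

For the other inclusion, let $j$ be either of the two indices different from $i$. Let $D_i$ and $D_j$ be divisors of degree 0 on $H_i$ and $H_j$ such that
\[
\pi_i^*D_i-\pi_j^*D_j=\dv(h),\qquad h\in\CC(\tC).
\]
This divisor is invariant under $\iota\s_k\in V_i\cap V_j$, so $\iota\s_k$ sends $h$ to $\pm h$. Hence the norm $h\cdot\s_i^*h$ is invariant under both $\iota\s_k$ and $\s_i$, which means that it belongs to $\CC(H_i)$. Its divisor on $\tC$ is $2\pi_i^*D_i-\pi_j^*(D_j+\s_iD_j)$. Since $\s_i$ acts on $H_j$ as the hyperelliptic involution, $D_j+\s_iD_j$ is the divisor of some $q\in\CC(x)$. Thus $2D_i$ is the divisor of $q\cdot h\cdot\s_i^*h$ on $H_i$, and $[D_i]\in JH_i[2]$.
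\end{proof}

\section{The Prym map}
Let $f':\tC'\to H'$ be a second covering in $\cRH_{g,b}$. We mark the objects attached to it with a prime, and note that $|W'|=n$. Throughout this section we fix an isomorphism
\[
\ph:(P,\Xi)\to(P',\Xi').
\]
We compare in turn the Galois groups, the Jacobians of the quotient curves and the projective lines. The first step adapts the argument of \cite[Proposition 3.1]{NOS} and \cite[Proposition 5.9]{BO}.

\begin{lem}\label{group}
The involutions of $V'$ can be numbered so that $\ph\circ\s_i=\s_i'\circ\ph$ for all $i$. With this numbering, $\ph(P_i)=P_i'$.
\end{lem}
\begin{proof}
Each $\s_i$ has at most four fixed points, as it has two on $L$. If $g=1$, then $b\geq8$, so in that case we may assume that $\s_1$ and $\s_2$ have fixed points.

Let $\s\in\{\s_1,\s_2\}$. It acts trivially on $f^*JH\supset K(\Xi)$, so $\ph\s\ph^{-1}$ is an automorphism of $(P',\Xi')$ that acts trivially on $K(\Xi')$. By Proposition \ref{standard}(2), it extends to a polarised automorphism of $J\tC'$ which is the identity on $f'^*JH'$. By Proposition \ref{torelli}, this extension is induced by an automorphism $\s'$ of $\tC'$. By construction $\Nm_{f'}\circ\s'_*=\Nm_{f'}$, so $\s'$ preserves the pullback of every holomorphic 1-form on $H'$.

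We claim that $\s'\in V'$. If $g\geq2$, then $\s'$ preserves $dx'/y'$ and $x'dx'/y'$. Hence it preserves $x'$ and $y'$, as claimed. If $g=1$, then the map $f'\circ\s'-f'$ is constant, and it is enough to find a fixed point of $\s'$. The traces of $\s$ on $H_1(\tC,\QQ)$ and of $\s'$ on $H_1(\tC',\QQ)$ are both equal to $2$ plus the trace of $\s$ on $H_1(P,\QQ)$. Since $\s$ has fixed points, so does $\s'$, by the Lefschetz formula.

We have obtained $\s_1',\s_2'\in V'$. They are non-trivial and distinct because $V$ acts faithfully on $P$, and we put $\s_3'=\s_1'\s_2'$. The last assertion follows from $P_i=\nu_i(P)$.
\end{proof}

\begin{lem}\label{lift}
For each $i$ there is a polarised isomorphism $\ph_i:JH_i\to JH_i'$ such that $\pi_i'^*\circ\ph_i=\ph\circ\pi_i^*$.
\end{lem}
\begin{proof}
Identify the tangent space of $JH_i$ with $T_0P_i$ through $\pi_i^*$, so that $JH_i=T_0P_i/\Lambda_i$ for a lattice $\Lambda_i$. Proposition \ref{key} says that
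\[
\tfrac12\Lambda_i=\{v\in T_0P_i:\ \exp_P(v)\in P_j\cup P_k\},
\]
and likewise for $f'$. By Lemma \ref{group}, the differential of $\ph$ maps $\Lambda_i$ onto $\Lambda_i'$. This defines $\ph_i$. It is polarised because $\Xi$ and $\Xi'$ pull back to $4\Theta_{H_i}$ and $4\Theta_{H_i'}$.
\end{proof}

By Proposition \ref{torelli}, each $\ph_i$ is induced by an isomorphism $\psi_i:H_i\to H_i'$. It lies over a projective transformation $\mu_i$ with $\mu_i(B_i)=B_i'$.

\begin{lem}\label{gluing}
The $\psi_i$ can be chosen so that $\mu_1=\mu_2=\mu_3$.
\end{lem}
\begin{proof}
By \eqref{pullback} and Lemma \ref{lift}, we have $\ph(e_r-e_s)=e'_{\mu_i(r)}-e'_{\mu_i(s)}$ for $r,s\in B_i$. Hence there are constants $c_i\in P'[2]$ such that
\begin{equation}\label{match}
e'_{\mu_i(s)}=\ph(e_s)+c_i\qquad\text{for all } s\in B_i.
\end{equation}
It suffices to achieve $c_1=c_2=c_3$ if $n\geq5$, and $c_1=c_2=c_3=0$ if $n\leq4$. Indeed, for $s\in W$ the right-hand side of \eqref{match} is then independent of $i$, and it is non-zero for at least three such $s$. By Lemma \ref{relations}, the $\mu_i$ agree at these three points, so they are equal.

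Let $n\geq5$ and suppose that $c=c_i-c_j\neq0$. For $w\in W$, the pair $\{e'_{\mu_i(w)},e'_{\mu_j(w)}\}$ is a coset of $\{0,c\}$. As $e'_{\mu_i(w)}$ takes $n$ different values, two of these cosets are disjoint. Their four elements add up to zero, and at most one of them is zero. This gives a vanishing sum over three or four points of $W'$, contrary to Lemma \ref{relations}.

Let $n\leq4$. If $B_i$ contains two points $r,s$ of $T$, then $e'_{\mu_i(r)}=e'_{\mu_i(s)}=c_i$, and Lemma \ref{relations} forces $c_i=0$. Otherwise the even number $|B_i|\leq n+1$ equals 4. Then $H_i$ has genus 1, and Proposition \ref{torelli} lets us prescribe the image in $B_i'$ of one point of $B_i$.
\begin{itemize}
\item If $n=3$, then $B_i=W\cup\{t\}$ and $B_i'=W'\cup\{t'\}$ with $t\in T$, $t'\in T'$. The choice $\mu_i(t)=t'$ gives $c_i=0$.
\item If $n=4$, then $B_i=W$, $B_i'=W'$ and $B_j=W\cup\{t_i,t_j\}$, so $c_j=0$. Pick $w\in W$. As $e'_{\mu_j(w)}=\ph(e_w)\neq0$, we have $\mu_j(w)\in W'$. The choice $\mu_i(w)=\mu_j(w)$ gives $c_i=0$.\qedhere
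\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify the two projective lines by means of $\mu_1=\mu_2=\mu_3$. Each $\psi_i^*:\CC(H_i')\to\CC(H_i)$ is then an isomorphism of quadratic extensions of $\CC(x)$, so it sends $y_i'$ into $\CC(x)\,y_i$. By \eqref{fields}, the tensor product of the $\psi_i^*$ is an isomorphism $\CC(\tC')\to\CC(\tC)$ that maps $\CC(H')$ onto $\CC(H)$. In other words, we get an isomorphism of coverings $\psi:\tC\to\tC'$ with $\pi_i'\circ\psi=\psi_i\circ\pi_i$. Finally,
\[
\psi_*\circ\pi_i^*=\pi_i'^*\circ\ph_i=\ph\circ\pi_i^*
\]
for all $i$, so $\psi_*$ agrees with $\ph$ on $P=P_1+P_2+P_3$.
\end{proof}

\section{Final remarks}
For $g>0$, the hypothesis of Theorem \ref{main} amounts to the single inequality $n\geq3$. Its meaning is that the curves $H_i$ share enough branch points to determine a projective transformation. It cannot be dropped: $n=2$ corresponds to $(g,b)=(1,4)$, where the Prym map has generic degree 2 by a theorem of Bor\'owka and Shatsila \cite{BS}.

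\begin{rem}
For $g=1$, the group of automorphisms of $(P,\Xi)$ acting trivially on $K(\Xi)$ can be larger than $V$. Take $B=\{\pm2,\pm3\}$ and $(t_1,t_2,t_3)=(0,1,-1)$, so that $b=12$. The involution $(x,y,u_2,u_3)\mapsto(-x,-y,u_3,u_2)$ of $\tC$ lifts a translation of $H$, hence it acts trivially on $f^*JH\supset K(\Xi)$. It exchanges $P_2$ and $P_3$, which no element of $V$ does. So the description of this group in \cite[Proposition 5.9]{BO} should be read with $g\geq2$. This is the reason for the fixed point argument in Lemma \ref{group}.
\end{rem}

\end{document}
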